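# A dimension formula for Ekedahl-Oort strata, for polarizations of any degree

Claude

*Autonomous unpublished manuscript*

Let $k$ be an algebraically closed field of characteristic $p>2$. A polarization of degree prime to $p$ on an abelian variety $A$ makes $A[p]$ self-dual, and the isomorphism class of this object defines the Ekedahl-Oort (EO) strata [Kr], [Oo]. On moduli spaces of PEL type they are indexed by cosets $w$ in a Weyl group [Mo1]. Wedhorn [We] expressed their codimensions through automorphism groups, and Moonen [Mo2] proved that a non-empty stratum has pure dimension $\ell(w)$.

This formula has since been extended to all reductive groups [PWZ]. Non-emptiness was proved by Viehmann and Wedhorn [VW]. More general Shimura varieties were treated by Zhang [Zh] and by Madapusi and Youcis [MY], among others. At parahoric level one has the EKOR strata of [HR] and [SYZ], whose dimensions are again lengths.

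All these results concern level structures that are parahoric at $p$. For a polarization $\lambda$ this means that, after dividing $\lambda$ by a power of $p$, the $p$-part of its kernel is killed by $p$. For arbitrary polarizations, Norman and Oort [NO] computed the dimensions of the $p$-rank strata, and de Jong [dJ] studied the loci where the crystalline pairing has given elementary divisors. I know of no EO stratification in this generality. We construct one here and compute the dimensions of its strata.

Any polarization $\lambda$ filters $A[p]$ by the subgroup schemes $A[p]\cap p^i\operatorname{Ker}(p\lambda)$, $i\ge0$. We call the successive quotients $Y_0,Y_1,\dots$ the *layers* of $(A,\lambda)$. Each layer carries a perfect pairing, but it need not be a truncated Barsotti-Tate group (BT$_1$). We attach to it a flag variety $\mathbb X(Y_i)$ and a Weyl group coset $w(Y_i)$. Write $\mathcal A(Y_\bullet)$ for the locus where the layers, with their additional structures, are isomorphic to the given $Y_i$.

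**Theorem.** — *Let $\mathcal A$ be a PEL moduli space over $k$, for an order that is maximal and unramified at $p$, and for polarizations of any fixed degree. Let $D$ be the dimension of the corresponding Shimura variety.*

(i) *The $\mathcal A(Y_\bullet)$ form a finite partition of $\mathcal A$ into locally closed subsets.*

(ii) *Every irreducible component of $\mathcal A(Y_\bullet)$ has dimension*
$$D-\sum_i\big(\dim\mathbb X(Y_i)-\ell(w(Y_i))\big)-\rho(Y_\bullet),$$
*where $\rho$ is the explicit quadratic expression* (2) *of* 1.3.2. *It vanishes if all layers are BT$_1$.*

(iii) *Let $\mathcal A$ be the Siegel space for dimension $g$ and degree $d^2$. Let $p^{2n_i}$ be the order of $Y_i$, let $m_i=\dim(\operatorname{Ker}F/\operatorname{Im}V)$ on its Dieudonné module, and put $u_i=m_i-m_{i-1}+\dots\pm m_0$. Then $\rho=\sum_i\binom{u_i+1}2$, and $\mathcal A(Y_\bullet)\ne\emptyset$ if and only if*
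$$\sum n_i=g,\qquad \sum i\,n_i=v_p(d),\qquad u_i\ge0\ \text{ for all } i\ge 0.$$

If the degree is prime to $p$, the only layer is $A[p]$, and (ii) is the main theorem of [Mo2]. We also extend the formula of [Mo2] for the dimension of an automorphism group from BT$_1$ to all commutative finite group schemes killed by $p$ (Theorem 2.1.1).

The invariants are defined in §1, and the group-theoretic dimensions are computed in §2. In §3 we transfer the result to $\mathcal A$. As in [We], this uses a smooth morphism to a stack of finite group schemes, but the kernel of the polarization now replaces $A[p]$.

## 1. Polarized group schemes and their layers

### 1.1. Generalities

**1.1.1.** Let $O$ be a finite product of rings $W(\mathbb F_q)$, with an involution $*$ and an element $\epsilon=\epsilon^*$ such that $\epsilon^2=1$. On duals, $O$ acts through $*$.

A *polarization* of a $p$-divisible group $X$ with $O$-action is an $O$-linear isogeny $\lambda\colon X\to X^\vee$ with $\lambda^\vee=\epsilon\lambda$. A *polarized group scheme* is a finite locally free commutative group scheme $H$ of $p$-power order, with an $O$-action and an $O$-linear isomorphism $e\colon H\to H^D$ such that $e^D=\epsilon e$. The kernel of a polarization is an example.

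By Morita equivalence this covers all maximal unramified $\mathbb Z_p$-orders with involution; compare [Mo2], 2.3.2. The Siegel case is $O=\mathbb Z_p$, $\epsilon=-1$. Group schemes without polarization are included by letting $*$ exchange two factors of $O$.

Put $W=W(k)$, with Frobenius $\sigma$. For a homomorphism $\tau\colon O\to W$ write $\tau+1=\sigma\tau$ and $\bar\tau=\tau\circ*$. Define $\eta_\tau=-\tau(\epsilon)$ if $\bar\tau=\tau$, and $\eta_\tau=0$ otherwise. Thus $\eta_\tau=0,1,-1$ in types A, C, D respectively.

**1.1.2.** Over a perfect $k$-algebra $R$, finite locally free commutative group schemes of $p$-power order are anti-equivalent to finitely presented $p$-power torsion $W(R)$-modules of projective dimension $\le1$ with operators $F,V$. This is compatible with duality and base change (Gabber; see [La], §6).

Over $k$, a polarized group scheme therefore corresponds to a tuple $(N,\phi,F,V)$. Here $N=\bigoplus N_\tau$ is an $O\otimes W$-module of finite length, $FN_\tau\subset N_{\tau+1}$, and $\phi\colon N\times N\to W[1/p]/W$ is a perfect form with
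$$\phi(y,x)=\phi(\epsilon x,y),\qquad \phi(ax,y)=\phi(x,a^*y),\qquad \phi(Fx,y)=\phi(x,Vy)^\sigma .$$

We regard $W$-modules of finite length as perfect algebraic groups, so that dimension equals length. All varieties in §§1–2 are taken up to perfection, and all endomorphisms are $O$-linear. The next lemma is standard; compare [QSS].

**1.1.3. Lemma.** — *Let $\mathfrak a$ be a $W$-algebra of finite length with a $W$-linear involution $\dagger$.*

(i) *Every self-adjoint unit is the square of a self-adjoint unit.*

(ii) *In a closed $\dagger$-stable subring of $\mathfrak a$, the groups $\{a\mid aa^\dagger=1\}$ and $\{x\mid x+x^\dagger=0\}$ have the same dimension.*

*Proof.* For (i), apply Hensel's lemma in the local factors of $W[a]$. For (ii), the Cayley transform $x\mapsto(1+x)(1-x)^{-1}$ identifies open neighbourhoods of the identity elements. ∎

We use (i) as follows. Suppose two modules with perfect forms, equipped with self-adjoint operators or self-dual flags, become isomorphic when the forms are forgotten. Then they are isometric. Indeed, the two forms differ by a self-adjoint automorphism, and its square root corrects the isomorphism.

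**1.1.4.** Put $\tilde N=N^{(\sigma)}\oplus N$, an orthogonal sum. Let $\Pi$ act by $F$ on the first summand and by $V$ on the second. Then $\Pi$ is self-adjoint and $\Pi^2=p$.

Each $\tilde N_\tau=N_\tau^{(\sigma)}\oplus N_{\tau+1}$ is a $\mathbb Z/2$-graded module over the discrete valuation ring $W[\Pi]$. It is therefore a sum of graded cyclic modules, each determined by its length and the degree of its generator.

Let $K$ be the isometry group of $(N,\phi)$. Then $K\times K$ acts on the possible pairs $(F,V)$ by
$$(a,b)\cdot(F,V)=(bFa^{-1},aVb^{-1}).$$
The orbits of the diagonal subgroup are the isomorphism classes of polarized group schemes. By 1.1.3, the orbits of $K\times K$ are determined by the multiplicities of the cyclic summands of the $\tilde N_\tau$.

### 1.2. Group schemes killed by $p$

**1.2.1.** Let $Y$ be a polarized group scheme killed by $p$, with Dieudonné module $N$. In this case we write $G$ for the isometry group. It is a product of general linear, symplectic and orthogonal groups.

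The flag $\operatorname{Im}V\subset\operatorname{Ker}F$ is self-dual. Let $Q\subset G^0$ be its stabilizer and put $\mathbb X(Y)=G^0/Q$.

The *canonical filtration* $\mathcal C$ is the smallest set of subspaces that contains $0$ and $N$ and is stable under $C\mapsto FC$ and $C\mapsto V^{-1}C$. It is a chain, by induction, because both operations are monotone and $FN\subset V^{-1}(0)$. It is self-dual, because $(FC)^\perp=V^{-1}(C^\perp)$.

Let $P\subset G^0$ be the stabilizer of $\mathcal C$, and choose a Borel subgroup of $P$. The orbit $PQ/Q\subset \mathbb X(Y)$ contains a unique dense Schubert cell. Define $w(Y)\in W_{\mathbb X}\backslash W_{G^0}$ to be its label. Lengths of cosets are those of their shortest representatives. In terms of Lie algebras,
$$c(Y):=\dim\mathbb X(Y)-\ell(w(Y))=\dim\mathfrak g/(\mathfrak p+\mathfrak q).$$

In other words, $w(Y)$ is the position of $\operatorname{Im}V\subset\operatorname{Ker}F$ relative to a *general* refinement of $\mathcal C$. For a BT$_1$ it is the coset that occurs in the dimension formula of [Mo2].

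**1.2.2.** The failure of $Y$ to be a BT$_1$ is measured by
$$m_\tau(Y)=\dim(\operatorname{Ker}F/\operatorname{Im}V)_\tau,\qquad m'_\tau(Y)=\dim(\operatorname{Ker}V/\operatorname{Im}F)_{\tau+1}.$$
Both subquotients carry perfect forms. Their isometry groups have dimensions $\gamma(m)$ and $\gamma(m')$, where $\gamma(m)=\frac12\sum_\tau m_\tau(m_\tau+\eta_\tau)$.

### 1.3. Layers

**1.3.1.** For a polarized group scheme $H$ over $k$ put
$$\operatorname{gr}_iH=(H[p]\cap p^iH)/(H[p]\cap p^{i+1}H),\qquad i\ge0 .$$
The rule $(p^ix,p^iy)\mapsto e(x,y)^{p^i}$ makes this a polarized group scheme killed by $p$. Its Dieudonné module is
$$\operatorname{gr}_iN=N[p^{i+1}]/(N[p^i]+pN[p^{i+2}]),$$
with the form $p^i\phi$. Each summand $W/p^{i+1}$ of $N$ contributes a line to $\operatorname{gr}_iN$.

**1.3.2.** For a sequence $Y_\bullet=(Y_0,Y_1,\dots)$ define integers $u_{i,\tau}$ and $v_{i,\tau}$ by $u_{-1,\tau}=v_{-1,\tau}=0$ and
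$$u_{i,\tau}+v_{i-1,\tau}=m_\tau(Y_i),\qquad v_{i,\tau}+u_{i-1,\tau}=m'_\tau(Y_i).\tag{1}$$
When almost all of them vanish, put
$$\rho(Y_\bullet)=\tfrac12\sum_{i,\tau}u_{i,\tau}\,(v_{i,\tau}+\eta_\tau).\tag{2}$$

Call $H$ *admissible* if $H[p]$ is a BT$_1$ and $N_\tau$ and $N_{\tau+1}$ have equal length for all $\tau$.

**1.3.3. Lemma.** — *Let $H$ be admissible and $Y_i=\operatorname{gr}_iH$. Among the cyclic summands of $\tilde N_\tau$ of length $2i+3$, there are $u_{i,\tau}$ generated in $N_{\tau+1}$ and $v_{i,\tau}$ generated in $N_\tau^{(\sigma)}$. The layers determine the multiplicities of all cyclic summands, and $\sum_iu_{i,\tau}=\sum_iv_{i,\tau}$.*

*Proof.* There is no summand of length $1$, since $\operatorname{Ker}\Pi=\operatorname{Im}\Pi$ on $\tilde N/p\tilde N$.

A summand of length $2i+2$ contributes a summand of length $2$ to $\operatorname{gr}_i\tilde N$. These summands are thus counted by the ranks of $F$ and $V$ on the components of $\operatorname{gr}_iN$.

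A summand of length $2i+3$ with generator $x$ has components $(W/p^{i+2})x$ and $(W/p^{i+1})\Pi x$. It contributes summands of length $1$ to $\operatorname{gr}_{i+1}\tilde N$ and to $\operatorname{gr}_i\tilde N$, in opposite degrees. Summands of length $1$ are counted by $m_\tau$ and $m'_\tau$, so the multiplicities in question satisfy (1).

Finally, $\sum_i(u_{i,\tau}-v_{i,\tau})=\operatorname{len}N_{\tau+1}-\operatorname{len}N_\tau=0$. ∎

## 2. Automorphism groups

### 2.1. The case of exponent $p$

**2.1.1. Theorem.** — *Let $Y$ be a polarized group scheme over $k$ killed by $p$.*

(i) *We have $\dim\mathbf{Aut}(Y)=\dim\mathbb X(Y)-\ell(w(Y))+\frac12\big(\gamma(m)+\gamma(m')\big)$.*

(ii) *The orbit of $(F,V)$ under the diagonal group $G$ has codimension $c(Y)$ in its orbit under $G\times G$.*

(iii) *There are only finitely many such $Y$ of a given order, up to isomorphism.*

*Proof.* Consider the $k$-vector space
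$$\mathfrak e=\{(x,y)\in\mathfrak g\times\mathfrak g\mid Fx=yF,\ xV=Vy\},$$
where $a\in k$ acts by $(ax,a^py)$. Its projections $s,t\colon\mathfrak e\to\mathfrak g$ are linear and $p$-linear respectively. Put $\mathfrak e_{\mathfrak p}=s^{-1}(\mathfrak p)$. We claim that
$$s(\mathfrak e)=\mathfrak q,\qquad t(\mathfrak e_{\mathfrak p})=\mathfrak p .\tag{3}$$

The equations and the flags are stable under taking adjoints. So it suffices to prove (3) for arbitrary endomorphisms, and then to take skew-adjoint parts.

The equations say that $x$ preserves $\operatorname{Im}V\subset\operatorname{Ker}F$, that $y$ preserves $\operatorname{Im}F\subset\operatorname{Ker}V$, and that $x$ and $y$ correspond under the bijections
$$F\colon N/\operatorname{Ker}F\to\operatorname{Im}F,\qquad V\colon N/\operatorname{Ker}V\to\operatorname{Im}V .\tag{4}$$
This gives the first equality.

If $x$ preserves $\mathcal C$, then $y$ preserves $FC$ and $V^{-1}C$ for all $C\in\mathcal C$, and hence preserves $\mathcal C$. Conversely, suppose $y$ preserves $\mathcal C$. Through (4) it defines endomorphisms of $N/\operatorname{Ker}F$ and $\operatorname{Im}V$ that respect the filtrations induced by $\mathcal C$. Split $\mathcal C$ and $\operatorname{Im}V\subset\operatorname{Ker}F$ simultaneously. Let $x$ act by these two endomorphisms, and by zero on the summand $\operatorname{Ker}F/\operatorname{Im}V$. Then $x$ preserves $\mathcal C$ and $(x,y)$ satisfies the equations. This proves (3).

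The kernel of $s$ is the nilradical of the stabilizer of $\operatorname{Im}F\subset\operatorname{Ker}V$, extended by the Lie algebra of the isometry group of $\operatorname{Ker}V/\operatorname{Im}F$. Let $r$ and $r'$ be the dimensions of the nilradicals for the two flags. The general linear parts of their Levi factors have the same dimension $l$, by (4). Hence
$$\dim\mathfrak g=2r+l+\gamma(m)=2r'+l+\gamma(m'),\qquad \dim\mathfrak e=r+r'+l+\gamma(m)+\gamma(m').$$
It follows that $\dim\mathfrak e-\dim\mathfrak g=\frac12(\gamma(m)+\gamma(m'))$.

An endomorphism commuting with $F$ and $V$ preserves $\mathcal C$. By 1.1.3(ii), $\dim\mathbf{Aut}(Y)$ is therefore the dimension of the kernel of $t-s\colon\mathfrak e_{\mathfrak p}\to\mathfrak p$.

This homomorphism is surjective. Indeed, by (3) there is a subspace on which $t$ is bijective. On it, $t-s$ has the form $z\mapsto z^{(p)}-Az$ in suitable coordinates, and such a map is finite. Thus
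$$\dim\mathbf{Aut}(Y)=\dim\mathfrak e_{\mathfrak p}-\dim\mathfrak p=\dim\mathfrak e-\dim(\mathfrak p+\mathfrak q)=(\dim\mathfrak e-\dim\mathfrak g)+c(Y).$$
This proves (i).

The two orbits in (ii) have dimensions $\dim\mathfrak g-\dim\mathbf{Aut}(Y)$ and $2\dim\mathfrak g-\dim\mathfrak e$. Their difference is $c(Y)$, which proves (ii).

For (iii) we may fix $(N,\phi,\mathcal C)$, for which there are finitely many choices. Let $P'$ be the stabilizer of $\mathcal C$ in $G$. The group $P'\times P'$ acts on the set of pairs $(F,V)$ with canonical filtration $\mathcal C$.

By (4) and 1.1.3, an orbit is determined by the maps $C\mapsto FC$ and $C\mapsto V^{-1}C$ on $\mathcal C$, together with the dimensions of the $\tau$-components of all $C\cap\operatorname{Im}V$ and $C\cap\operatorname{Ker}F$. So there are finitely many orbits.

The orbit through a given point has dimension $2\dim\mathfrak p-\dim\mathfrak e_{\mathfrak p}=\dim\mathfrak p-\dim\mathbf{Aut}(Y)$. This is also the dimension of the diagonal $P'$-orbit through that point. Each orbit of $P'\times P'$ is therefore a finite union of diagonal orbits. ∎

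### 2.2. The case of arbitrary exponent

Let $H$ be admissible, with Dieudonné module $(N,\phi,F,V)$ and layers $Y_i=\operatorname{gr}_iH$. Let $K$ be as in 1.1.4, and let $E\subset K\times K$ be the stabilizer of $(F,V)$.

**2.2.1. Proposition.** — *We have $\dim E-\dim K=\rho(Y_\bullet)$.*

*Proof.* By 1.1.3(ii), $\dim E$ is the length of the module of graded, skew-adjoint, $W[\Pi]$-linear endomorphisms of $\tilde N$. Similarly, $2\dim K$ is the length of the module of graded, skew-adjoint, $W$-linear ones.

First ignore the form. For graded cyclic modules $U,U'$ put
$$h(U,U')=\operatorname{len}\operatorname{Hom}^{\rm gr}_{W[\Pi]}(U,U')-\tfrac12\operatorname{len}\operatorname{Hom}^{\rm gr}_W(U,U').$$
Let their lengths be $a\le a'$. A graded $W[\Pi]$-linear map from a cyclic module is given by an element that has the degree of the generator and is killed by its annihilator. So the lengths of the $W[\Pi]$-linear Hom modules in the two directions add up to

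- $a$, if $a$ or $a'$ is even;
- $a+1$, if both are odd and the generators have the same degree;
- $a-1$, if both are odd and the generators have opposite degrees.

The length of $\operatorname{Hom}^{\rm gr}_W$, in either direction, is $a$. The only exception is that it is $a-1$ when $a=a'$ is odd and the degrees are opposite.

Hence $h(U,U')+h(U',U)$ vanishes unless both lengths are odd. In that case it equals $1$ for equal degrees, $-1$ for opposite degrees and different lengths, and $0$ for opposite degrees and equal lengths. Summing over ordered pairs of summands of $\tilde N_\tau$ and using 1.3.3, we get
$$\sum h(U,U')=\tfrac12\Big(\sum_iu_{i,\tau}-\sum_iv_{i,\tau}\Big)^2+\sum_iu_{i,\tau}v_{i,\tau}=\sum_iu_{i,\tau}v_{i,\tau}.$$

Now restore the form. If $\tau\ne\bar\tau$, taking adjoints exchanges the components at $\tau$ and $\bar\tau$. Passing to skew-adjoint elements then halves the total length, as (2) requires.

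If $\tau=\bar\tau$, use $\phi$ to identify endomorphisms with bilinear forms. The skew-adjoint endomorphisms become the $\eta_\tau$-symmetric forms. Their length is half the total length plus $\frac12\eta_\tau\Delta$, where $\Delta$ is the length of the symmetric part minus that of the alternating part.

Pairs of distinct summands contribute nothing to $\Delta$. On a cyclic summand of length $a$, every graded form for which $\Pi$ is self-adjoint is symmetric, and these forms have length $\lceil a/2\rceil$. In the $W$-linear count the same summand contributes $a$ to $\Delta$. Since $\lceil a/2\rceil-a/2$ is $\frac12$ for odd $a$ and $0$ for even $a$, the contribution of $\tau$ to $\dim E-\dim K$ is
$$\tfrac12\sum_iu_{i,\tau}v_{i,\tau}+\tfrac14\eta_\tau\sum_i(u_{i,\tau}+v_{i,\tau})=\tfrac12\sum_iu_{i,\tau}(v_{i,\tau}+\eta_\tau).\qquad∎$$

**2.2.2. Corollary.** — *Let $\mathcal Z$ be the set of pairs in the $K\times K$-orbit of $(F,V)$ whose layers are isomorphic to $Y_\bullet$. Then $\mathcal Z$ is locally closed, of pure dimension*
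$$\dim K-\rho(Y_\bullet)-\sum_ic(Y_i).$$
*Every admissible group scheme with layers $Y_\bullet$ is isomorphic to one given by a point of $\mathcal Z$.*

*Proof.* The last assertion follows from 1.1.4 and 1.3.3.

By splitting off summands of maximal exponent, write $N$ as an orthogonal sum of $O$-stable modules $N^{(i)}$ that are free over $W/p^{i+1}$. Their isometry groups are smooth over $W/p^{i+1}$, since $p>2$. Hence $K$ surjects onto the product of the isometry groups $G_i$ of the layers.

Taking layers therefore maps $(K\times K)/E$ onto the product of the $G_i\times G_i$-orbits of the layers. This is a map of homogeneous spaces, so inverse images under it preserve pure codimension. The set $\mathcal Z$ is the inverse image of the product of the diagonal orbits. Now apply 2.1.1(ii) and 2.2.1. ∎

## 3. Application to Ekedahl-Oort stratifications

### 3.1. The moduli spaces

**3.1.1.** Fix an order, stable under a positive involution, in a semisimple $\mathbb Q$-algebra. We assume that it is maximal and unramified at $p$. Fix integers $g,\delta\ge1$.

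Let $\mathcal A=\mathcal A_\delta$ be the $k$-scheme of finite type that classifies $g$-dimensional abelian varieties with an action of this order, a compatible polarization of degree $\delta$, and a sufficiently fine level structure prime to $p$. We impose the determinant condition of a PEL datum, as in [Ko], §5.

We replace $p$-divisible groups and their finite subgroups by the Morita equivalent objects of 1.1.1. Let $M$ be the Dieudonné module of $X=A[p^\infty]$. The determinant condition fixes the numbers $f(\tau)=\dim M_{\tau+1}/FM_\tau$, and these satisfy $f(\tau)+f(\bar\tau)=\operatorname{rank}M_\tau$. The dimension of the Shimura variety is
$$D=\tfrac12\sum_\tau f(\tau)\big(f(\bar\tau)+\eta_\tau\big).$$

**3.1.2.** The layers of a point of $\mathcal A$ are the $\operatorname{gr}_iH$ for $H=\operatorname{Ker}(p\lambda\colon X\to X^\vee)$. This $H$ is admissible. First, $H[p]=X[p]$ is a BT$_1$. Second, $N/pN=M/pM$, so $F\colon N_\tau\to N_{\tau+1}$ has cokernel of length $f(\tau)$. Its kernel is dual to $N_{\bar\tau}/VN_{\bar\tau+1}$, which has length $\operatorname{rank}M_{\bar\tau}-f(\bar\tau)=f(\tau)$. So $N_\tau$ and $N_{\tau+1}$ have equal length.

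**3.1.3.** *Proof of part* (i) *of the Theorem.* Finiteness follows from 2.1.1(iii).

Polarized group schemes form an algebraic stack $\mathcal H$, locally of finite type over $k$. Indeed, those of order $n$ with a basis of the coordinate ring form a scheme of finite type with an action of $\mathrm{GL}_n$. Geometric isomorphism classes are orbits, and are therefore locally closed.

The locus in $\mathcal A$ where all $H[p^j]$ have prescribed orders is locally closed. Over this locus, with its reduced structure, the $H[p^j]$ are flat. So are the images $H[p]\cap p^iH\cong H[p^{i+1}]/H[p^i]$, and hence so are the layers. Each layer thus defines a morphism to $\mathcal H$, and fixing its isomorphism class is a locally closed condition. ∎

### 3.2. The kernel of the polarization

That the local structure of the Siegel spaces is governed by $\operatorname{Ker}\lambda$ and its pairing is an idea going back to Crick [Cr]. We need the following form of it.

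**3.2.1. Proposition.** — *For every $\delta$, the morphism $\mathcal A_\delta\to\mathcal H$ given by $\operatorname{Ker}(\lambda\colon X\to X^\vee)$ is smooth of relative dimension $D$.*

*Proof.* By the Serre-Tate theorem we may work with $p$-divisible groups. Let $(X_0,\lambda_0)$ correspond to a $k$-point. Let $R$ be an Artin local $k$-algebra with residue field $k$, and let $H$ be a polarized group scheme over $R$ lifting $\operatorname{Ker}\lambda_0$.

*Step 1: lifting the embedding.* Forget all additional structures. Let $\mathcal D$ be the functor, on Artin local $R$-algebras, of deformations $X$ of $X_0$ together with a lift $H\to X$ of the given embedding. We show that $\mathcal D$ is pro-representable and formally smooth over $R$.

By Raynaud's theorem ([BBM], 3.1.1), $H$ embeds in a $p$-divisible group $U$ over $R$. Put $U'=U/H$. To a point of $\mathcal D$ attach $Z=(X\times U)/H$, with $H$ embedded antidiagonally, and the natural maps
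$$U\xrightarrow{\ a\ }Z\xrightarrow{\ b\ }U'.$$
Here $a$ is an embedding and $b$ is an epimorphism with kernel $X$.

Conversely, let $Z$ be a deformation of $Z_0$ to which $a$ and $b$ lift. By rigidity of homomorphisms, $ba$ is the quotient map. By the fibrewise flatness criterion, $X=\operatorname{Ker}b$ is $p$-divisible, and $a$ restricts to a map $H\to X$. The two constructions are mutually inverse. So $\mathcal D$ is a closed subfunctor of the deformation functor of $Z_0$.

Consider a small extension with kernel $I$, and apply Grothendieck-Messing theory [Me] to the covariant crystals. Choose any lift of the Hodge filtration $\operatorname{Fil}Z$. The obstructions to lifting $a$ and $b$ are elements
$$o_a\in\operatorname{Hom}(\operatorname{Fil}U_0,\operatorname{Lie}Z_0)\otimes I,\qquad o_b\in\operatorname{Hom}(\operatorname{Fil}Z_0,\operatorname{Lie}U'_0)\otimes I .$$
Since $ba$ lifts, we have $b\,o_a+o_b\,a=0$.

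Changing the filtration by $h\in\operatorname{Hom}(\operatorname{Fil}Z_0,\operatorname{Lie}Z_0)\otimes I$ replaces the obstructions by $o_a-ha$ and $o_b+bh$. The map $a$ is injective on $\operatorname{Fil}$ and $b$ is surjective on $\operatorname{Lie}$. Together with the relation above, this shows that some $h$ kills both obstructions.

*Step 2: restoring the structures.* Let $\mu\subset O^\times$ be the group of roots of unity of order prime to $p$. It acts on $X_0$ and on $H$, and hence on $\mathcal D$. As $\mu$ generates $O$ over $\mathbb Z_p$, its fixed points are the deformations to which the $O$-action lifts compatibly with the action on $H$.

There is also an automorphism
$$\theta\colon\ (H\to X)\ \longmapsto\ \big(H\xrightarrow{e}H^D\to(X/H)^\vee\big)$$
of $\mathcal D$, where $\lambda_0$ identifies the special fibre of $(X/H)^\vee$ with $X_0$. A point is fixed by $\theta$ exactly when $\lambda_0$ lifts to an isogeny with kernel $H$ and pairing $e$. By biduality, $\theta^2$ is the action of $\pm\epsilon\in\mu$, and $\theta$ normalizes $\mu$. So together they generate a finite group $\Gamma$ of order prime to $p$.

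The lifts of a $\Gamma$-fixed point along a small extension form a non-empty affine space over $k$, on which $\Gamma$ acts by affine maps. Averaging gives a fixed lift. This proves smoothness.

*Step 3: the relative dimension.* We count first order deformations with $H$ constant. Take $U=X_0$, with polarization $-\lambda_0$. As in the usual gluing of complementary abelian subvarieties, the antidiagonal $H$ is maximal isotropic for $\lambda\times(-\lambda_0)$. This polarization therefore descends to a principal polarization $\lambda_Z$ of $Z$.

Conversely, take a deformation of $Z_0$, with its $O$-action and principal polarization, to which $a$ lifts. Then $b=a^\vee\lambda_Z$ lifts too, so Step 1 gives $H\to X$. The pull-back of $\lambda_Z$ to $X\times U$ has the form $\lambda\times(-\lambda_0)$, and the antidiagonal $H$ is isotropic for it. Hence $\lambda$ has kernel $H$ and induces $e$.

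The relative tangent space thus consists of the $O$-stable isotropic first order lifts of $\operatorname{Fil}Z_0$ that contain the constant lift of $\operatorname{Fil}U_0$. These correspond to the $(-\epsilon)$-symmetric bilinear forms, compatible with $*$, on
$$\operatorname{Fil}Z_0/\operatorname{Fil}U_0\cong\operatorname{Fil}X_0^\vee .$$
The space of such forms has dimension $D$. ∎

**3.2.2.** *Proof of part* (ii) *of the Theorem.* Suppose $\mathcal A(Y_\bullet)$ has a $k$-point. Form $K$ and $\mathcal Z$ from $H=\operatorname{Ker}(p\lambda)$ at this point.

Multiplying polarizations by $p$ identifies $\mathcal A$ with the closed subscheme of $\mathcal A'=\mathcal A_{p^{2g}\delta}$ where the kernel of the polarization contains $A[p]$.

By 1.1.2, the tautological family of Dieudonné modules gives a polarized group scheme over $\mathcal Z$. It descends to a $k$-scheme $\mathcal Z_0$ of finite type with perfection $\mathcal Z$. Put
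$$T=\mathcal A'\times_{\mathcal H}\mathcal Z_0 .$$
This is a scheme of finite type. By 3.2.1 it has pure dimension $D+\dim\mathcal Z$.

The image of $T\to\mathcal A'$ contains $\mathcal A(Y_\bullet)$, by 3.1.2 and 2.2.2. Conversely, at a point of the image the kernel $H'$ of the polarization satisfies $\operatorname{gr}_iH'\cong Y_i$. Comparing orders gives $H'[p]=X[p]$, so the point lies in $\mathcal A(Y_\bullet)$.

Over a point with Dieudonné module $N'$, the perfection of the fibre of $T\to\mathcal A'$ is the variety of all isometries between $N'$ and $N$. Indeed, such an isometry determines the corresponding point of $\mathcal Z$. This variety is a $K$-torsor, so all non-empty fibres have pure dimension $\dim K$.

Each irreducible component of $T$ therefore has an image of dimension
$$D+\dim\mathcal Z-\dim K=D-\sum_ic(Y_i)-\rho(Y_\bullet).$$
These finitely many irreducible sets cover $\mathcal A(Y_\bullet)$, and the assertion follows. ∎

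### 3.3. The Siegel case, and examples

**3.3.1.** *Proof of part* (iii) *of the Theorem.* There is a single $\tau$, with $\eta_\tau=1$ and $m'=m$. So (1) gives $v_i=u_i=m_i-m_{i-1}+\dots\pm m_0$, and (2) gives the stated value of $\rho$. The conditions are necessary by 1.3.3 and a count of orders.

Suppose the conditions hold. The $m_i$ and $u_i$ are even, and $u_i=0$ for large $i$. We use two Dieudonné lattices with alternating forms.

- Let $(M_1,\psi_1)$ be the lattice of a principally polarized elliptic curve.
- Let $M_2$ have basis $x,y,Fx,Fy$, with $Vx=Fx$ and $Vy=Fy$. Define $\psi_2$ by $\psi_2(x,y)=1$ and $\psi_2(Fx,Fy)=p$, the two planes being orthogonal.

Form the orthogonal sum
$$(M,\psi)=\bigoplus_i\,(M_1,p^i\psi_1)^{n_i-m_i/2}\oplus(M_2,p^i\psi_2)^{u_i/2}.$$
Its dual lattice $M^\vee$ is the Dieudonné module of a polarized $p$-divisible group of height $2g$, and $\operatorname{Ker}(p\lambda)$ has Dieudonné module $M^\vee/pM$.

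The $i$-th layer of this module has dimension $2n_i$, and on it $F$ and $V$ have rank $n_i-m_i/2$. These are also the dimension and the ranks for $Y_i$. By 1.1.4, some $(a_i,b_i)\in G_i\times G_i$ transforms this layer into that of $Y_i$.

Using a Jordan splitting of $(M,\psi)$, lift $(a_i)_i$ and $(b_i)_i$ to isometries $a$ and $b$ of $M$. The operators $bFa^{-1}$ and $aVb^{-1}$ then define a polarized $p$-divisible group $X$ with layers $Y_\bullet$.

A symplectic isocrystal over $k$ is determined by its Newton polygon. Every symmetric Newton polygon occurs for a principally polarized abelian variety (see for example [VW]). So a $p$-power quasi-isogeny produces a polarized abelian variety whose polarized $p$-divisible group is $X$. Its polarization has degree $p^{2v_p(d)}$. Pulling back along an isogeny of degree $d/p^{v_p(d)}$ gives a point of $\mathcal A(Y_\bullet)$. ∎

**3.3.2. Examples.** We stay in the Siegel case. If all layers are BT$_1$, the formula reads
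$$\dim\mathcal A(Y_\bullet)=\sum_i\ell(w(Y_i))+\sum_{i<j}n_in_j .$$

Take $g=3$ and elementary divisors $(1,p,p^2)$. Each of the three layers is $\alpha_p^2$ or the $p$-kernel of an ordinary or supersingular elliptic curve. Let $j$ be the number of layers of the last kind. There are twelve strata:

- eight without a layer $\alpha_p^2$, of dimension $6-j$;
- four in which exactly two adjacent layers equal $\alpha_p^2$, of dimension $3-j$.

For $g=4$ and $Y_\bullet=(\alpha_p^2,\alpha_p^4,\alpha_p^2)$ all $\mathbb X(Y_i)$ are points and $u_0=u_1=2$. This stratum has dimension $10-6=4$.

**3.3.3. Remarks.** Proposition 3.2.1 also describes the locus where the $p$-part of $\operatorname{Ker}\lambda$ is a given polarized group scheme $H$. With its reduced structure, and if non-empty, it is smooth of pure dimension $D-\dim\mathbf{Aut}(H)$. Theorem 2.1.1 evaluates this number whenever $p$ kills $H$.

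The layers forget the extensions between them. When $\operatorname{Ker}\lambda\subset A[p]$ our strata can therefore be coarser than the EKOR strata, and in general they do not determine $A[p]$. We have not shown that the closure of a stratum is a union of strata. We have proved a non-emptiness criterion only in the Siegel case, and, as in [Mo2], the prime $2$ is excluded.
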